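\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cN{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spreading in a fully parabolic chemotaxis-growth system]{Spreading speed and logarithmic delay in a fully parabolic chemotaxis-growth system with strong chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study invasion fronts of the parabolic-parabolic Keller-Segel system with logistic source on the line. Its spreading speed has so far been determined only when chemotaxis is weak relative to the logistic damping. We prove that, for every chemotactic strength and every diffusion rate of the signal, the front issued from fast decaying data is located at $2\sqrt a\,t-\frac{3}{2\sqrt a}\ln t+O(1)$, provided that the degradation rate of the signal lies outside a compact subset of $(0,\infty)$. The result covers parameters arbitrarily far above the threshold of pattern formation. For a non-degrading signal it holds with no condition on the other parameters. The main new tool is a nonlocal change of the space variable, which shows that a drift derived from a bounded supersolution of a heat equation cannot speed up a Fisher-KPP front. The same tool determines the spreading speed of the one-dimensional chemotaxis-consumption system with repulsion of arbitrary strength.
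\end{abstract}
\maketitle

\section{Introduction}
Many cells secrete a chemical and move towards higher concentrations of it. If they also proliferate, aggregation competes with the expansion of the colony, and a basic question is whether chemotaxis changes the rate at which empty space is invaded. The standard model is the Keller-Segel system \cite{KS} with logistic growth,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_t=u_{xx}-\chi(uv_x)_x+u(a-bu),&&x\in\R,\ t>0,\\
&\tau v_t=v_{xx}-\lambda v+\mu u,&&x\in\R,\ t>0,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\R.
\end{aligned}
\right.
\end{equation}
Here $u$ is the density of cells and $v$ is the concentration of the signal. The constants $\chi,a,b,\mu$ are positive, and $\lambda\geq0$ is the degradation rate of the signal. We are concerned with the fully parabolic case $\tau>0$. When $\lambda>0$, the positive constant equilibrium is linearly unstable precisely if
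\begin{equation}\label{turing}
\chi\mu/b>\big(1+\sqrt{\lambda/a}\big)^2,
\end{equation}
and simulations in this range display aggregates which emerge and merge chaotically \cite{PH}.

Let $C^b_{\rm unif}(\R)$ be the space of bounded uniformly continuous functions. We consider initial functions satisfying
\begin{equation}\label{data1}
u_0,\,v_0,\,v_0'\in C^b_{\rm unif}(\R),\qquad u_0,v_0\geq0,\qquad u_0\not\equiv0,
\end{equation}
which are fast decaying in the sense that
\begin{equation}\label{data2}
u_0(x)+v_0(x)\leq Ce^{-\kappa_0x}\quad\text{for some }C>0\text{ and }\kappa_0>\sqrt a .
\end{equation}
This includes both compactly supported and front-like data. The front is described by the level sets
\[
E_\omega(t)=\{x\in\R:\ u(x,t)=\omega\}.
\]

For $\chi=0$, the first equation of \eqref{sys} is the Fisher-KPP equation. Its solutions spread at speed $2\sqrt a$ \cite{KPP,AW}. Bramson \cite{Bramson} proved the finer statement that the front stays within a bounded distance of
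\begin{equation}\label{m}
m(t)=2\sqrt a\,t-\frac{3}{2\sqrt a}\ln(at).
\end{equation}
An analytic proof is given in \cite{HNRR}, and an equation with nonlocal competition is treated in \cite{BHR}. Slowly decaying data lead instead to accelerating fronts \cite{HR}.

For $\chi>0$ there is no comparison principle, and most results concern the parabolic-elliptic case $\tau=0$. In that case Salako, Shen and Xue \cite{SSX} showed that the speed is $2\sqrt a$ under a condition which requires $b>\chi\mu$. Wang and Xu \cite{WX} showed that the acceleration found in \cite{HR} persists if $b>2\chi\mu$, and asked whether strong chemotaxis has any effect on the propagation. For large $\chi$, Hamel and Henderson \cite{HH} obtained upper and lower bounds on the speed. Henderson and Rezek \cite{HeRe} constructed traveling waves for all $\chi>0$ and observed the Fisher-KPP speed numerically. By contrast, strong repulsion speeds up the waves \cite{GHT}.

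Less is known for $\tau>0$, where the drift depends on the whole history of the population. Salako and Shen \cite{SS} proved that the minimal wave speed is $2\sqrt a$ if $b>2\chi\mu$ and $\tau\geq\frac12(1-\lambda/a)_+$. The result closest to ours is due to Shen and Xue \cite{SX}. They proved that the spreading speed in $\R^N$ is $2\sqrt a$ if $\tau=1$, $\lambda>0$ and $b>N\chi\mu/4$. To our knowledge, the speed for \eqref{sys} with $\tau>0$ has not been determined for any large value of $\chi\mu/b$, and the logarithmic term in \eqref{m} has not been established there. Our main result gives both.

\begin{theorem}\label{th1}
Let $\chi,\mu,a,b,\tau$ be arbitrary positive constants and let $\lambda\geq0$. There is $\lambda_*>0$, depending only on $\chi\mu/b$ and $\tau$, with the following property. Assume that
\[
\text{\rm(H1)}\quad \frac\lambda a\leq\lambda_*\qquad\text{or}\qquad
\text{\rm(H2)}\quad \frac{4\lambda}a+2\tau>2+\Big(\frac{\chi\mu}b\Big)^2,
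\]
and that \eqref{data1} and \eqref{data2} hold. Then the solution of \eqref{sys} is global and satisfies the following.
\begin{itemize}
\item[(i)] There are $C,\delta>0$ such that
\[
u(x,t)+v(x,t)\leq Ce^{-\delta(x-m(t))}\quad\text{for }t\geq1/a,\ x\geq m(t).
\]
\item[(ii)] There is $\omega_0>0$ such that, for every $\omega\in(0,\omega_0]$, the set $E_\omega(t)$ is nonempty for large $t$ and
\[
\max E_\omega(t)=2\sqrt a\,t-\frac3{2\sqrt a}\ln t+O(1)\quad\text{as }t\to+\infty.
\]
\item[(iii)] Suppose that $\lambda>0$. If $\liminf_{x\to-\infty}u_0(x)>0$, then
\[
\liminf_{t\to+\infty}\ \inf_{x\leq m(t)}u(x,t)>0.
\]
If $u_0$ and $v_0$ have compact support, the same holds with the infimum taken over $|x|\leq m(t)$.
\end{itemize}
\end{theorem}

The essential case is (H1). It rests on a property of linear drift-diffusion equations which we state separately. The estimate is independent of the size of the drift, and its growth rate $a+\kappa^2$ is exactly that of the equation without drift.

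\begin{theorem}\label{th2}
Let $D\geq0$. Let $u,V$ be nonnegative, bounded and continuous on $\R\times[0,T]$, and of class $C^{2,1}$ for $t>0$. Assume that $V_x$ is bounded, that $V_t$ and $V_{xx}$ are bounded for $t$ away from $0$, and that
\[
u_t\leq u_{xx}-(uV_x)_x+au,\qquad V_t\geq DV_{xx}.
\]
Then for all $\kappa>0$ and $t\in[0,T]$,
\[
\int_\R u(x,t)e^{\pm\kappa x}dx\leq e^{\frac12\|V(\cdot,t)\|_\infty}\,e^{(a+\kappa^2)t}\int_\R u(x,0)e^{\pm\kappa x}dx .
\]
\end{theorem}

Theorem \ref{th2} also applies to the chemotaxis-consumption system
\begin{equation}\label{cons}
u_t=u_{xx}-\chi(uv_x)_x+u(a-bu),\qquad \tau v_t=v_{xx}-uv .
\end{equation}
The simulations of Hassan, Shen and Zhang \cite{HSZ2} indicate that repulsion never speeds up the invasion in \eqref{cons}. For a signal which does not decay in space, they proved this in $\R^N$ when $0<-\chi\ll1$, $\tau=1$ and $1-v_0$ has compact support \cite[Theorem 1.3]{HSZ2}. On the line, all three restrictions can be removed.

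\begin{corollary}\label{cor}
Let $\chi<0$ and $\tau>0$. Assume \eqref{data1} and that $u_0$ has compact support. Then a global bounded classical solution of \eqref{cons} with these data satisfies
\[
\lim_{t\to+\infty}\sup_{|x|\geq ct}u(x,t)=0\quad\text{for }c>2\sqrt a,\qquad
\lim_{t\to+\infty}\sup_{|x|\leq ct}\Big|u(x,t)-\frac ab\Big|=0\quad\text{for }0<c<2\sqrt a .
\]
\end{corollary}

\noindent{\bf Main proof ideas}. Without chemotaxis, the speed is bounded by testing the equation with $e^{\kappa x}$. With chemotaxis this produces the term $\kappa\int uV_xe^{\kappa x}$, where $V=\chi v$. This term is large and has no sign. We therefore replace $\kappa x$ by
\[
Y(x,t)=\frac1k\ln\Big(k\kappa\int_{-\infty}^xe^{k(\kappa x'-V(x',t)/2)}dx'\Big),\qquad k=\frac2{D+1},
\]
where $D=1/\tau$ is the diffusivity of the signal. The function $Y$ is a convex decreasing functional of $V$. Hence it is a subsolution of the heat equation whenever $V$ is a supersolution. Moreover, for this value of $k$ the drift cancels exactly in the adjoint equation. Together these facts make $e^{Y-\kappa^2t}$ a supersolution of the adjoint equation (Lemma \ref{key}). The integral defining $Y$ is reminiscent of the scale function of a one-dimensional diffusion, but we have not seen this construction elsewhere.

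To reach the logarithmic term, we compose $Y$ with a modification of the Dirichlet heat kernel. The use of this kernel in a logarithmically shifted frame is taken from \cite{HNRR}. A continuity argument then controls simultaneously the mass ahead of the front and the distance between $Y$ and $\kappa x$.

\begin{remark}
For $\lambda=0$, parts (i) and (ii) of Theorem \ref{th1} hold for all values of the other parameters. For small $\lambda>0$, condition (H1) allows the left side of \eqref{turing} to exceed the right side by an arbitrarily large factor. So the instability of the constant state, however strong, moves the front by at most a bounded distance. The threshold $\lambda_*$ is explicit up to an absolute constant, see \eqref{const}. We have not tried to optimize it.
\end{remark}

\begin{remark}
The theorem does not cover all parameters. For given $\chi\mu/b$ and $\tau$, it leaves open the values
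\[
\lambda_*<\lambda/a\leq\tfrac14\big((\chi\mu/b)^2+2-2\tau\big).
\]
Lemma \ref{key} uses only the sign of the source of the signal. When the signal degrades, a fast moving source creates a traveling potential well, which may drag cells along. We therefore expect that the remaining range requires a further idea. Our method is also one-dimensional.
\end{remark}

Section 2 contains the estimates giving global existence, the change of variable, and the test function. In Section 3 we bound the front from above and from below, and prove the results stated above.

\section{Preparatory results}
We use $\sqrt a\,x$ and $at$ as new variables, replace $u$ by $bu/a$, and set $V=\chi v$. Then \eqref{sys} becomes
\begin{equation}\label{norm}
u_t=u_{xx}-(uV_x)_x+u(1-u),\qquad V_t=DV_{xx}-\Lambda V+\beta u,
\end{equation}
with
\[
D=\frac1\tau,\qquad \Lambda=\frac\lambda{a\tau},\qquad \beta=\frac{\chi\mu}{b\tau}.
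\]
From now on $m(t)=2t-\frac32\ln t$, and the data $(u_0,V_0)$ satisfy \eqref{data1} and \eqref{data2} with $\kappa_0>1$. Condition (H2) reads
\begin{equation}\label{H2}
\beta^2<2D(2\Lambda+1-D).
\end{equation}
We write
\[
\cA\psi=\psi_t+\psi_{xx}+V_x\psi_x
\]
for the adjoint operator. Integrals without limits are taken in $x$ over $\R$.

We begin with an interior estimate, which turns integral bounds into pointwise ones.

\begin{lemma}\label{local}
Let $(u,V)$ be a nonnegative classical solution of \eqref{norm} in $Q=(x_1-1,x_1+1)\times(t_1-r,t_1]$, where $0<r\leq1$. Suppose that
\[
N:=\sup_{t_1-r<t\leq t_1}\int_{x_1-1}^{x_1+1}(u+V)\,dx\leq K .
\]
Then the $C^{2+\alpha,1+\alpha/2}$ norms of $u$ and $V$ on $[x_1-\frac12,x_1+\frac12]\times[t_1-\frac r2,t_1]$ are at most $CN$. Here $\alpha\in(0,1)$ and $C$ depend only on $K,r,D,\Lambda,\beta$.
\end{lemma}

\begin{proof}
We use the interior estimates for linear equations in \cite[Chapters III and IV]{LSU}, shrinking the cylinder at each step.

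Write $V=V_1+V_2$, where $V_1$ is the heat potential of $\beta u\mathbf 1_Q$ for the operator $\partial_t-D\partial_{xx}+\Lambda$. The $x$-derivative of the heat kernel has $L^4$ norm $Ct^{-7/8}$, so $\partial_xV_1$ is bounded by $CN$ in $L^\infty_tL^4_x$. The function $V_2$ solves the homogeneous equation and has $L^1(Q)$ norm at most $CN$. Thus $V_x$ is locally bounded by $CN$ in $L_t^\infty L^4_x$.

Now $u$ is a nonnegative subsolution of $u_t=(u_x-V_xu)_x+u$. The local boundedness theorem, in its $L^1$ form, gives $u\leq CN$. The $W^{2,1}_p$ estimates then bound $V$ and $V_x$ by $CN$ in a H\"older norm. Consequently $u$ solves a linear equation in divergence form with bounded coefficients, and it also has H\"older norm at most $CN$. The Schauder estimates, applied first to $V$ and then to $u$, finish the proof.
\end{proof}

Global existence for $\lambda>0$ is studied in \cite{HSZ1}. We give a short proof which includes $\lambda=0$, since we need inequality \eqref{energy} later. Slowly varying weights are used in a similar way in \cite{HeRe}.

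\begin{lemma}\label{global}
System \eqref{norm} has a unique global nonnegative classical solution, and $u>0$ for $t>0$. It has the following properties.
\begin{itemize}
\item[(i)] On $\R\times[0,T]$, the function $V_x$ is bounded and $u+V\leq C_T\min\{1,e^{-\kappa_0x}\}$. For $t$ away from $0$, a bound of the latter form also holds for $u_t,u_x,u_{xx},V_t,V_x,V_{xx}$.
\item[(ii)] If $\Lambda>0$, then $u$ and $V$ are bounded in $C^{2+\alpha,1+\alpha/2}(\R\times[1,\infty))$.
\item[(iii)] Let $0<\delta\leq1$ and $\eta\geq0$. Let $\rho(x,t)>0$ be smooth, with $|\rho_x|\leq\delta\rho$, $|\rho_{xx}|\leq\delta^2\rho$ and $-2\rho\leq\rho_t\leq-\eta\rho$. Put
\[
\gamma=\frac{\delta^2}{2D},\qquad B=D+\frac{2\beta^2}D,\qquad J(t)=\int(u+\gamma V^2)\rho .
\]
Then
\begin{equation}\label{energy}
J'\leq\int\Big(2u-\frac{u^2}2\Big)\rho-\gamma(\eta+2\Lambda-B\delta^2)\int V^2\rho .
\end{equation}
\end{itemize}
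\end{lemma}

\begin{proof}
The usual contraction argument (see \cite{HSZ1}; the positivity of $\lambda$ plays no role in it) gives a unique local nonnegative solution. It can be continued as long as $u$, $V$ and $V_x$ stay bounded. The strong maximum principle gives $u>0$ for $t>0$.

Let $T$ be smaller than the existence time. Then $u$ is a bounded subsolution of $u_t=(u_x-V_xu)_x+u$, whose coefficients are bounded on $[0,T]$. The Gaussian upper bound of \cite{Aronson} gives $u\leq C_Te^{-\kappa_0x}$. Duhamel's formula gives the same bound for $V$, and Lemma \ref{local} gives it for the derivatives. This proves (i) up to the existence time.

Integrating by parts, we get
\[
\begin{aligned}
\frac d{dt}\int u\rho&\leq\int(2u-u^2+\delta u|V_x|)\rho,\\
\frac d{dt}\int V^2\rho&\leq\int\big[(D\delta^2-\eta-2\Lambda)V^2-2DV_x^2+2\beta uV\big]\rho .
\end{aligned}
\]
Since $\delta u|V_x|\leq u^2/4+\delta^2V_x^2$ and $2\gamma\beta uV\leq u^2/4+4\gamma^2\beta^2V^2$, inequality \eqref{energy} follows.

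Take $\rho=\operatorname{sech}(\delta(x-x_1))$ and $\eta=0$. Then $J'\leq2\int\rho+B\delta^2J$. So $J$ is bounded on bounded time intervals, uniformly in $x_1$, and by Lemma \ref{local} the solution is global. If $\Lambda>0$, choose $\delta$ with $B\delta^2\leq\Lambda$. Then
\[
J'+\min\{1,\Lambda\}J\leq\int\Big(3u-\frac{u^2}2\Big)\rho\leq\frac92\int\rho ,
\]
and (ii) follows from Lemma \ref{local}.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}[Change of variable]\label{key}
Let $D,\Lambda\geq0$, $\kappa>0$ and $k=2/(D+1)$. Let $V\geq0$ be a $C^{2,1}$ function, bounded together with $V_t,V_x,V_{xx}$, such that
\[
V_t-DV_{xx}\geq-\Lambda V .
\]
Define $W$ and $Y$ by
\[
e^{-kW(x,t)/2}=k\kappa\int_0^\infty e^{-k\kappa\zeta}e^{-kV(x-\zeta,t)/2}d\zeta,\qquad Y=\kappa x-\frac W2 .
\]
Then
\begin{equation}\label{W}
0\leq W(x,t)\leq k\kappa\int_0^\infty e^{-k\kappa\zeta}V(x-\zeta,t)\,d\zeta,\qquad Y_x=\kappa e^{k(W-V)/2},
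\end{equation}
and
\begin{equation}\label{AY}
\cA Y\leq2Y_x(\kappa-Y_x)+\frac\Lambda2W .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $W$ follow from $V\geq0$ and Jensen's inequality. Put $F=\kappa x-V/2$, so that
\begin{equation}\label{two}
e^{kY(x,t)}=k\kappa\int_{-\infty}^xe^{kF(x',t)}dx'=k\kappa\int_0^\infty e^{kF(x-\zeta,t)}d\zeta .
\end{equation}
The first expression gives $Y_x=\kappa e^{k(F-Y)}$, which is the formula in \eqref{W}. Hence $Y_{xx}=kY_x(\kappa-V_x/2-Y_x)$. As $(D+1)k=2$, this can be written as
\begin{equation}\label{cancel}
(D+1)Y_{xx}+V_xY_x=2Y_x(\kappa-Y_x).
\end{equation}

For a function $G$, set
\[
\langle G\rangle(x,t)=k\kappa\, e^{-kY(x,t)}\int_0^\infty G(x-\zeta,t)e^{kF(x-\zeta,t)}d\zeta .
\]
This is an average with respect to a probability measure. Differentiating the second expression in \eqref{two}, we find
\[
Y_t=\langle F_t\rangle,\qquad Y_x=\langle F_x\rangle,\qquad
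Y_{xx}=\langle F_{xx}\rangle+k\big(\langle F_x^2\rangle-\langle F_x\rangle^2\big)\geq\langle F_{xx}\rangle .
\]
By Jensen's inequality, $e^{k\langle V\rangle/2}\leq\langle e^{kV/2}\rangle=e^{kW/2}$. Therefore
\[
Y_t-DY_{xx}\leq-\frac12\langle V_t-DV_{xx}\rangle\leq\frac\Lambda2\langle V\rangle\leq\frac\Lambda2W .
\]
Adding this to \eqref{cancel} gives \eqref{AY}.
\end{proof}

We now construct the test function. At large distances it behaves like a backward Dirichlet heat kernel. At distances of order $R$, where $Y$ may be strongly distorted, it is made concave.

\begin{lemma}\label{test}
There are absolute constants $R_0$ and $C$ with the following property. Let $R\geq R_0$ and $T>0$, and put
\[
t_0=R^4,\qquad \varepsilon(t)=\frac3{2(t+t_0)}.
\]
There is a smooth positive function $\varphi(y,t)$ on $\R\times[0,T]$ such that, with
\[
p=\frac{\varphi_y}\varphi,\qquad q=\frac{\varphi_{yy}}\varphi,\qquad \cN=\frac{\varphi_t}\varphi+q+\varepsilon(1+p),
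\]
the following statements hold.
\begin{itemize}
\item[(i)] Everywhere $-\frac12\leq p\leq C/R$, $|q-p^2|\leq C/R$ and $\varphi_t/\varphi\leq C/R$. In particular $|p|,|q|\leq\frac12$ and $\cN\leq1$.
\item[(ii)] If $y\geq R$, then $\cN\leq-\frac1{12}y^{-8/3}$.
\item[(iii)] If $R\leq y\leq4R$, then $\displaystyle\cN+\frac{(p+q)^2}{1-q}\leq-\frac1{20y^2}$.
\item[(iv)] We have $\varphi(y,0)\leq C(R+y_+)$ and $\int_0^T\sup_{y\leq R}\varphi(y,t)\,dt\leq CR$. Moreover,
\[
e^y\varphi(y,T)\geq e^{-1}R^{-6}e^{(y+R)/2}\quad\text{for }y\geq R .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Set $\sigma=T-t+t_0$ and
\[
h(y)=y^{1/3}+\frac yR,\qquad S(y,\sigma)=\frac12\big(\sqrt{\sigma^2+y^2}-\sigma\big),
\]
\[
\nu(t)=5R\big(\sigma^{-4/3}+(t+t_0)^{-4/3}\big),\qquad g(t)=\exp\int_t^T(\varepsilon+\nu).
\]
Let $\ell$ be smooth, with $\ell(y)=y$ for $y\geq R$, $\ell$ constant for $y\leq R-2$, $0\leq\ell'\leq1$ and $|\ell''|\leq C$. Define
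\[
\varphi(y,t)=g(t)\,\sigma^{-3/2}\,h(\ell(y))\,e^{-S(\ell(y),\sigma)} .
\]
For $y>0$, put $w=\sigma/\sqrt{\sigma^2+y^2}$ and $\vartheta=(1+y^{2/3}/R)^{-1}$. Both lie in $(0,1)$, and
\begin{equation}\label{der}
\begin{gathered}
S_\sigma=\frac{w-1}2,\qquad S_y=\frac{wy}{2\sigma}=\frac{\sqrt{1-w^2}}2,\qquad S_{yy}=\frac{w^3}{2\sigma},\\
\frac{yh'}h=1-\frac{2\vartheta}3,\qquad \frac{h''}h=-\frac{2\vartheta}{9y^2}.
\end{gathered}
\end{equation}

(i) We have $\varphi_t/\varphi=-\varepsilon-\nu+\frac3{2\sigma}+S_\sigma\leq\frac3{2t_0}$ and $p=(h'/h-S_y)\ell'$, where $h$ and $S$ are evaluated at $\ell(y)\geq R-2$. Also $q-p^2=p_y$. The bounds follow from \eqref{der}, because $S_y\leq R^{-3}$ on the support of $\ell''$.

(ii) For $y\geq R$, the formulas \eqref{der} give
\[
\cN=-\nu-\frac{2\vartheta}{9y^2}+\Big[\frac{3-2w-w^3}{2\sigma}-\frac{(1-w)^2}4\Big]+\frac{2w\vartheta}{3\sigma}+\varepsilon p .
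\]
Since $3-2w-w^3\leq5(1-w)$, the bracket is at most $25/(4\sigma^2)$. We also have $p\leq1/y$ and $\frac12y^{-2/3}\leq\vartheta\leq Ry^{-2/3}$. Distinguishing whether or not $y^2\leq\sigma/40$, and whether or not $\varepsilon y^{5/3}\leq1/80$, we obtain
\[
\frac\vartheta\sigma\leq\frac\vartheta{40y^2}+4R\sigma^{-4/3},\qquad
\frac\varepsilon y\leq\frac\vartheta{40y^2}+14\varepsilon^{8/5}.
\]
For large $R$ we have $25/(4\sigma^2)+4R\sigma^{-4/3}+14\varepsilon^{8/5}\leq\nu$. Hence
\begin{equation}\label{N}
\cN\leq-\Big(\frac29-\frac1{20}\Big)\frac\vartheta{y^2}\leq-\frac\vartheta{6y^2},
\end{equation}
which implies (ii).

(iii) For $R\leq y\leq4R$ we have $\vartheta=1+O(R^{-1/3})$, $yp=\frac13+O(R^{-1/3})$ and $q=O(R^{-2})$. By \eqref{N}, the left side of (iii) is at most $\big(-\frac16+\frac19+O(R^{-1/3})\big)y^{-2}$.

(iv) For large $R$ we have $\int_0^T\nu\leq30R^{-1/3}\leq1$. Since $T+t_0\leq\sigma+(t+t_0)$, it follows that
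\[
g(t)\sigma^{-3/2}\leq e\Big(\frac{T+t_0}{(t+t_0)\sigma}\Big)^{3/2}\leq e\Big(\frac1\sigma+\frac1{t+t_0}\Big)^{3/2}.
\]
Together with $h(\ell(y))\leq2(R+y_+)$, this gives the first two bounds. For the last one, note that $h\geq1$ and $S(y,t_0)\leq S(R,t_0)+(y-R)/2\leq1+(y-R)/2$ when $y\geq R$.
\end{proof}

\section{Location of the front}
Let $k=2/(D+1)$ and $B=D+2\beta^2/D$ as before. We define
\begin{equation}\label{const}
\begin{gathered}
\delta=\min\Big\{\frac12,\frac k2,\frac1{2B}\Big\},\qquad A=1+\frac{12\beta}{\delta^2\sqrt{2D\delta}},\\
R_*=R_0+4A+\delta^{-2},\qquad \lambda_*=\tau R_*^{-4}.
\end{gathered}
\end{equation}
Here $R_0$ is the absolute constant of Lemma \ref{test}, which we enlarge finitely many times below. Condition (H1) means that $\Lambda\leq R_*^{-4}$.

We first bound the front from above.

\begin{lemma}\label{upper}
Assume {\rm(H1)} or {\rm(H2)}. Then there is $C_1>0$ such that
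\begin{equation}\label{tail}
u+V+|V_x|+|V_{xx}|\leq C_1e^{-\delta(x-m(t))}\quad\text{for }t\geq1,\ x\geq m(t).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. Under (H1) we take $R=R_*$. Under (H2), the number $R\geq R_*$ is chosen in Step 4. With $t_0$ and $\varepsilon$ as in Lemma \ref{test}, set
\[
z=x-2t+\frac32\ln\Big(1+\frac t{t_0}\Big)-L,\qquad I(t)=\int_{\{z>0\}}ue^{\delta z}dx .
\]
Note that $z_t=-2+\varepsilon\leq-1$. Let $J$ be the functional of Lemma \ref{global} with $\rho=e^{\delta z}$. By \eqref{data2}, we can fix $L$ so large that
\begin{equation}\label{L}
J(0)\leq\frac12,\qquad V_0e^{\delta(x-L)}\leq1,\qquad
\int u_0\,e^{x-L+2R}\big(R+(x-L+2R)_+\big)\leq1 .
\end{equation}
The function $I$ is continuous and $I(0)\leq\frac12$. We assume that $I\leq1$ on an interval $[0,T]$, and we show that $I(T)\leq\frac12$.

\smallskip
\emph{Step 1. Bounds on the signal.} We apply \eqref{energy} with $\eta=\delta$. Since $B\delta\leq\frac12$,
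\[
J'+\frac\delta2J\leq\int\Big(3u-\frac{u^2}2\Big)e^{\delta z}\leq\frac9{2\delta}+3I .
\]
Hence
\begin{equation}\label{mass}
\int ue^{\delta z}\leq J\leq12\delta^{-2}\quad\text{on }[0,T].
\end{equation}
Let $G(x,s)=(4\pi Ds)^{-1/2}e^{-x^2/(4Ds)}$. Since $D\delta\leq\frac12$, we have
\[
G(x,s)e^{\delta(x-s)}\leq(4\pi Ds)^{-1/2}e^{-\delta s/2},\qquad \int G(x,s)e^{\delta(x-s)}dx\leq1 .
\]
Moreover $z(x,t)-z(x',t-s)\leq x-x'-s$. Duhamel's formula, \eqref{L} and \eqref{mass} therefore give
\[
Ve^{\delta z}\leq1+\frac{12\beta}{\delta^2}\int_0^\infty(4\pi Ds)^{-1/2}e^{-\delta s/2}ds=A .
\]
Let $W$ be the function of Lemma \ref{key} with $\kappa=1$. By \eqref{W} and $\delta\leq k/2$,
\begin{equation}\label{VW}
V\leq Ae^{-\delta z},\qquad W\leq2Ae^{-\delta z}\qquad\text{on }\R\times[0,T].
\end{equation}

\smallskip
\emph{Step 2. The adjoint inequality under {\rm(H1)}.} With $\varphi$ from Lemma \ref{test}, put
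\[
y=z+2R-\frac W2,\qquad \psi(x,t)=e^y\varphi(y,t),\qquad r=y_x-1=e^{k(W-V)/2}-1 .
\]
The function $y$ differs from $Y$ by a function of $t$ with derivative $-2+\varepsilon$. Thus \eqref{AY} gives
\[
\cA y\leq-2-2r-2r^2+\varepsilon+\frac\Lambda2W .
\]
By the chain rule,
\[
\frac{\cA\psi}\psi=\frac{\varphi_t}\varphi+(1+2p+q)(1+r)^2+(1+p)\cA y .
\]
Since $0<1+p\leq2$, we conclude that $\cA\psi+\psi\leq\Gamma\psi$, where
\[
\Gamma=\cN+2r(p+q)-r^2(1-q)+\Lambda W .
\]
Maximizing over $r$, we also have
\begin{equation}\label{Gamma}
\Gamma\leq\cN+\frac{(p+q)^2}{1-q}+\Lambda W .
\end{equation}
We estimate $\Gamma$ in three regions, using $A\leq R/4$, $\delta\geq R^{-1/2}$ and $\Lambda\leq R^{-4}$.

Suppose that $y\geq4R$. Then $z\geq y-2R\geq y/2$, so $\delta z\geq\sqrt y$. By \eqref{VW} and $k\leq2$, we get $|r|+W\leq Cye^{-\sqrt y}$. Lemma \ref{test} (i) and (ii) give
\[
\Gamma\leq-\frac1{12}y^{-8/3}+Cye^{-\sqrt y}\leq0,
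\]
if $R_0$ is large.

Suppose that $R\leq y\leq4R$. If $z\geq0$, then $W\leq2A\leq2R$. If $z<0$, then $W=2(z+2R-y)\leq2R$ as well. By \eqref{Gamma} and Lemma \ref{test} (iii),
\[
\Gamma\leq-\frac1{320R^2}+\frac2{R^3}\leq0 .
\]

Suppose that $y\leq R$. Then \eqref{Gamma} and Lemma \ref{test} (i) give $\Gamma\leq C(1+W)$. In this region $z<0$, because
\begin{equation}\label{yz}
y\geq z+2R-A>R\quad\text{whenever }z\geq0 .
\end{equation}

\smallskip
\emph{Step 3. Conclusion under {\rm(H1)}.} The bounds of Lemma \ref{global} (i) allow us to test the equation for $u$ with $\psi$. The logistic term absorbs the region $y\leq R$:
\[
\frac d{dt}\int u\psi\leq\int(\Gamma u-u^2)\psi\leq C\int_{\{y\leq R\}}(1+W)^2\psi\,dx .
\]
In this region $e^y\leq e^{3R/4+y/4}=e^{5R/4}e^{z/4}e^{-W/8}$ and $z<0$. The right side is thus at most $Ce^{5R/4}\sup_{y\leq R}\varphi(y,t)$. At $t=0$ we have $y\leq x-L+2R$. By \eqref{L} and Lemma \ref{test} (iv), it follows that
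\[
\int u(x,T)\psi(x,T)\,dx\leq CRe^{5R/4}.
\]
On the other hand, \eqref{yz} and Lemma \ref{test} (iv) show that
\[
\psi(x,T)\geq e^{-1}R^{-6}e^{(3R-A)/2}e^{\delta z}\quad\text{for }z\geq0 .
\]
Therefore, if $R_0$ is large,
\[
I(T)\leq CR^7e^{A/2-R/4}\leq CR^7e^{-R/8}\leq\frac12 .
\]

\smallskip
\emph{Step 4. Conclusion under {\rm(H2)}.} Here no change of variable is needed. Put $y=z+2R$ and $\psi=e^y\varphi(y,t)$. We write $o(1)$ for quantities which depend only on $R,D,\Lambda,\beta$ and tend to zero as $R\to\infty$. A direct computation and Lemma \ref{test} (i) give
\[
\psi_t+\psi_{xx}+\psi=\cN\psi,\qquad |\psi_x|\leq(1+o(1))\psi,\qquad \psi_t+D\psi_{xx}\leq(D-1+o(1))\psi .
\]
Let $M=2\Lambda+1-D$, which is positive by \eqref{H2}. Then
\[
\begin{aligned}
\frac d{dt}\int\Big(u+\frac{V^2}{4D}\Big)\psi
&\leq\int\Big[\cN u-u^2+(1+o(1))u|V_x|-\frac{V_x^2}2+\frac{\beta uV}{2D}-\frac{M-o(1)}{4D}V^2\Big]\psi\\
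&\leq\int\Big[\cN u-\Big(\frac12-\frac{\beta^2}{4DM}-o(1)\Big)u^2\Big]\psi .
\end{aligned}
\]
By \eqref{H2}, the last parenthesis exceeds a constant $\eta_0=\eta_0(D,\Lambda,\beta)>0$ for all large $R$. Since $\cN\leq1$, and $\cN\leq0$ for $y\geq R$, the right side is at most $\eta_0^{-1}e^R\sup_{y\leq R}\varphi(y,t)$.

We enlarge $L$ so that the last bound in \eqref{L} also holds with $V_0^2/(4D)$ in place of $u_0$. Integrating in time as in Step 3, we get $I(T)\leq C(1+\eta_0^{-1})R^7e^{-R/2}$. This is at most $\frac12$ when $R$ is large. The choices of $R$ and $L$ do not depend on $T$.

\smallskip
In both cases, continuity shows that $I\leq1$ on $[0,\infty)$. So \eqref{mass} and \eqref{VW} hold for all times. The difference between $z$ and $x-m(t)$ is bounded for $t\geq1$. Lemma \ref{local} with $r=1$ now gives \eqref{tail}.
\end{proof}

By \eqref{tail}, ahead of $m(t)$ the equation for $u$ is an exponentially small perturbation of its linearization at zero. This is enough to bound the front from below.

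\begin{lemma}\label{lower}
Assume {\rm(H1)} or {\rm(H2)}. Then there is $\xi_1>0$ such that
\[
\liminf_{t\to+\infty}u(m(t)+\xi_1,t)>0 .
\]
\end{lemma}

\begin{proof}
Let $\xi=x-m(t)$ and $f(\xi,t)=e^\xi u(x,t)$. Then
\[
\mathcal Lf:=f_t-f_{\xi\xi}+\frac3{2t}(f_\xi-f)+V_xf_\xi+(u+V_{xx}-V_x)f=0 .
\]
We regard $\mathcal L$ as a linear operator and look for a lower solution of the form
\[
\underline f=g(t)H(\xi,t)e^{-\xi^2/(4t)},\qquad H=\xi-K\xi^{1/3}-\xi^3t^{-4/3},
\]
on the set $\Omega=\{t\geq t_1,\ \xi>0,\ H>0\}$, where $K,t_1\geq1$ and $g>0$. In $\Omega$ we have $K^{3/2}<\xi<t^{2/3}$, $H\leq\xi$ and $-3\leq H_\xi\leq1$. A computation gives
\[
\begin{aligned}
\frac{e^{\xi^2/(4t)}}g\mathcal L\underline f
={}&\frac{g'}gH+\Big[H_t-H_{\xi\xi}+\frac{\xi H_\xi-H}t\Big]\\
&+\Big(\frac3{2t}+V_x\Big)\Big(H_\xi-\frac{\xi H}{2t}\Big)+(u+V_{xx}-V_x)H .
\end{aligned}
\]
The bracket equals
\[
-\frac29K\xi^{-5/3}+\frac{2K\xi^{1/3}}{3t}+6\xi t^{-4/3}-\frac23\xi^3t^{-7/3}.
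\]
By \eqref{tail}, the second line is at most $\frac3{2t}+5C_1\xi^2e^{-\delta\xi}$. We fix $K$ so large that this is bounded by $K\xi^{1/3}/(3t)+\frac19K\xi^{-5/3}$ for all $\xi\geq1$. Then
\[
\frac{e^{\xi^2/(4t)}}g\mathcal L\underline f\leq\frac{g'}gH+t^{-5/6}P\Big(\frac\xi{\sqrt t}\Big),\qquad
P(s)=Ks^{1/3}+6s-\frac K9s^{-5/3}-\frac23s^3 .
\]
There is $K_1>1$ such that $P\leq K_1$ on $(0,\infty)$ and $P\leq0$ outside $[1/K_1,K_1]$. We fix $t_1$ so large that $H\geq\sqrt t/(2K_1)$ whenever $t\geq t_1$ and $\xi/\sqrt t\in[1/K_1,K_1]$. For $\eta>0$, take
\[
g(t)=\eta\exp\big(6K_1^2t^{-1/3}\big),\qquad\text{so that}\qquad g'/g=-2K_1^2t^{-4/3}.
\]
Then $\mathcal L\underline f\leq0$ in $\Omega$.

The time sections of $\Omega$ are bounded, $\underline f$ vanishes on its lateral boundary, and $f$ is continuous and positive. For small $\eta$ we have $\underline f\leq f$ at $t=t_1$, and the maximum principle gives $\underline f\leq f$ in $\Omega$. At $\xi_1=(2K)^{3/2}$ we have $H\to\xi_1/2$ as $t\to+\infty$. Hence $\liminf_{t\to+\infty}f(\xi_1,t)\geq\eta\xi_1/2>0$.
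\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Global existence is contained in Lemma \ref{global}, and (i) follows from Lemma \ref{upper}.

By Lemma \ref{lower}, there is $\omega_0>0$ such that $u(m(t)+\xi_1,t)\geq\omega_0$ for large $t$. Let $\omega\in(0,\omega_0]$. The intermediate value theorem and \eqref{tail} show that, for large $t$, the set $E_\omega(t)$ is nonempty and
\[
m(t)+\xi_1\leq\max E_\omega(t)\leq m(t)+\delta^{-1}\ln(C_1/\omega).
\]
This proves (ii).

For (iii), let $\Lambda>0$. We use a compactness argument similar to one in \cite{SX}. We claim that there are $\eta_1\in(0,\frac12)$ and $T_1\geq1$ such that
\begin{equation}\label{claim}
|V_{xx}(x,t)|\leq\frac12\quad\text{whenever }t\geq T_1\text{ and }u(x,t)\leq\eta_1 .
\end{equation}
Otherwise there are points $(x_n,t_n)$ with $t_n\to+\infty$, $u(x_n,t_n)\to0$ and $|V_{xx}(x_n,t_n)|>\frac12$. By Lemma \ref{global} (ii), a subsequence of the translates of $(u,V)$ by $(x_n,t_n)$ converges locally in $C^{2,1}$ to a bounded nonnegative entire solution $(u^*,V^*)$. It satisfies $u^*(0,0)=0$ and $|V^*_{xx}(0,0)|\geq\frac12$. The strong maximum principle gives $u^*=0$ for $t\leq0$. Then $\|V^*(\cdot,0)\|_\infty\leq e^{-\Lambda s}\sup V^*$ for all $s>0$, so $V^*(\cdot,0)=0$. This contradiction proves \eqref{claim}.

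It follows that
\[
u_t-u_{xx}+V_xu_x=(1-u-V_{xx})u\geq0\quad\text{where }t\geq T_1\text{ and }u\leq\eta_1 .
\]
Suppose that $\liminf_{x\to-\infty}u_0>0$, and let $\Omega_1=\{t\geq T_1,\ x\leq m(t)+\xi_1\}$. After enlarging $T_1$, we have $u\geq\omega_0$ on the lateral boundary of $\Omega_1$. The function $u(\cdot,T_1)$ has a positive infimum on $(-\infty,m(T_1)+\xi_1]$, by the Gaussian lower bound of \cite{Aronson}. So for small $\eta\in(0,\eta_1)$, the function $(\eta-u)_+$ vanishes on the parabolic boundary of $\Omega_1$. It is a bounded subsolution for the operator $\partial_t-\partial_{xx}+V_x\partial_x$, whose drift is bounded. Hence $u\geq\eta$ in $\Omega_1$.

If the data have compact support, Lemma \ref{lower} applies also to the solution reflected in $x$, with some $\xi_1'>0$. The same argument then works on the region $-m(t)-\xi_1'\leq x\leq m(t)+\xi_1$. This proves (iii).
\end{proof}

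\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
By reflection, it suffices to treat the weight $e^{\kappa x}$. Apply Lemma \ref{key} with $\Lambda=0$ and put $\psi=e^{Y-\kappa^2t}$. Then
\[
\cA\psi=(\cA Y+Y_x^2-\kappa^2)\psi\leq-(Y_x-\kappa)^2\psi\leq0 .
\]
The bounded function $\psi_n=n\psi/(n+\psi)$ is a concave increasing function of $\psi$. Hence $\cA\psi_n\leq0$ and $0\leq\partial_x\psi_n\leq Y_x\psi_n$.

Let $\rho=\operatorname{sech}(\eta x)$ with $0<\eta\leq1$. Since $V_x$ and $Y_x$ are bounded, $\cA(\psi_n\rho)\leq C\eta\psi_n\rho$ with $C$ independent of $n$ and $\eta$. We test the inequality for $u$ with $\psi_n\rho$ and use $\psi\leq e^{\kappa x}$. This gives
\[
\int(u\psi_n\rho)(x,t)\,dx\leq e^{(a+C\eta)t}\int u(x,0)e^{\kappa x}dx .
\]
Let $\eta\to0$ and $n\to\infty$. The claim follows from Fatou's lemma, because \eqref{W} gives $\psi\geq\exp\big(\kappa x-\kappa^2t-\frac12\|V(\cdot,t)\|_\infty\big)$.
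\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
We use two facts from \cite[Theorem 1.1 and Lemma 2.2]{HSZ2}, valid for every global bounded solution of \eqref{cons} with data as in \eqref{data1}. First, $u\to a/b$ uniformly on $|x|\leq ct$ when $0<c<2\sqrt a$. Second, the derivatives $u_x,v_t,v_x,v_{xx}$ are bounded on $\R\times[t_1,\infty)$ for each $t_1>0$. It remains to treat $c>2\sqrt a$.

The maximum principle gives $0\leq v\leq\|v_0\|_\infty$. Thus $V=|\chi|(\|v_0\|_\infty-v)$ is nonnegative and bounded, and
\[
V_x=\chi v_x,\qquad V_t-\tau^{-1}V_{xx}=\tau^{-1}|\chi|uv\geq0 .
\]
Theorem \ref{th2} with $\kappa=\sqrt a$ yields, for every $c'\in(2\sqrt a,c)$,
\[
\int_{|x|\geq c't}u(x,t)\,dx\leq Ce^{-\sqrt a(c'-2\sqrt a)t}\to0 .
\]
Since $u_x$ is bounded for $t\geq1$, we conclude that $\sup_{|x|\geq ct}u(x,t)\to0$.
\end{proof}

\end{document}
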